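\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\range}{{\rm R}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bX}{\mathsf{X}}

\title[Doubly exponentially small area differences]{Doubly exponentially small area differences\\ in odd triangulations of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

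\begin{abstract}
By Monsky's theorem, the areas in a dissection of a square into an odd number $n$ of triangles cannot all agree. Labb\'e, Rote and Ziegler showed that the least possible difference $\Delta(n)$ between the largest and the smallest area lies between $2^{-2^{O(n)}}$ and $2^{-\Omega(\log^2 n)}$.

We prove that $\Delta(n)=2^{-2^{\Theta(n)}}$, and that the same holds for triangulations. The construction repeats a pattern of nine triangles that squares an error. We also lower the exponent in the lower bound, and we show that every simple polygon has triangulations into $n$ triangles whose area differences are doubly exponentially small in~$n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1967, Richman and Thomas \cite{RT} asked whether a square can be cut into an odd number of triangles of equal area. Thomas \cite{Tho} ruled this out under a rationality assumption, and Monsky \cite{Mon} did so in general. The $2$-adic method behind these proofs has since been applied to many other polygons, recently in Krachun's proof of Stein's equidissection conjecture \cite{Kra}. Such results concern exact equality. They leave open a question that goes back to Mansow \cite{Man} and Ziegler \cite{Zie}:
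\begin{quote}
\emph{If a square is cut into an odd number of triangles, how nearly equal can their areas be?}
\end{quote}

For a dissection $D$ into triangles of areas $a_1,\dots,a_n$, the \emph{range} is
\[
\range(D):=\max_i a_i-\min_i a_i .
\]
Let $\Delta(n)$ be the infimum of the range over all dissections of the unit square into $n$ triangles, and let $\Delta_T(n)$ be the infimum over all triangulations. To our knowledge, the best bounds so far for odd $n$ are those of Labb\'e, Rote and Ziegler \cite[Theorems 5.3 and 7.6]{LRZ},
\[
\frac1{2^{O(9^nn^2)}}\le\Delta(n)\le\frac1{2^{\Omega(\log^2n)}} .
\]
Our main result is that, for odd $n$,
\begin{equation}\label{eq:main}
\frac1{2^{O(4^nn^3\log n)}}\le\Delta(n)\le\Delta_T(n)\le\frac1{2^{\Omega(2^{n/9})}} .
\tag{$*$}
\end{equation}
On a doubly logarithmic scale, this determines the order of both functions:
\[
\log\log\frac1{\Delta(n)}=\Theta(n)
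\qquad\text{and}\qquad
\log\log\frac1{\Delta_T(n)}=\Theta(n).
\]
We do not determine the constant factors.

The left inequality in \eqref{eq:main} is Theorem~\ref{thm:lower}, which also shows that the base $4$ can be replaced by $2$ for triangulations. Its proof follows the plan of \cite{LRZ}: Monsky's argument shows that a polynomial system has no solution, and a general algebraic estimate makes this quantitative. We gain by running the argument over $\mathbb C$. This lets us apply the arithmetic Nullstellensatz of Krick, Pardo and Sombra \cite{KPS} to quadratic equations, where \cite{LRZ} applies a real gap theorem to a quartic.

The right inequality in \eqref{eq:main} is the main contribution (Theorem~\ref{thm:square}). The best earlier bound for triangulations was $O(1/n^3)$, obtained by Schulze \cite{Sch} for a sequence of odd~$n$. The superpolynomial bound of \cite{LRZ} uses the Thue--Morse sequence and yields dissections that are not triangulations. Experiments and a probabilistic heuristic in \cite[Sections 7.4 and 7.5]{LRZ} pointed to an exponential decrease, which remained unproved. The actual decrease is much faster.

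We fill a strip from left to right with triangles of exactly equal area, and keep track of the two-edge path that bounds the filled part. The kink of this path is the error that remains to be corrected. A suitable pattern of nine triangles squares this error. One free parameter at the start of the process then suffices to make the filled region a rectangle. The layout, with a path of interior nodes running across the square, resembles the triangulations observed by Mansow and studied in \cite[Section 7.4]{LRZ}. Repeated squaring is a familiar source of doubly exponential behavior in geometry; see, for example, Goodman, Pollack and Sturmfels \cite{GPS}. The new point is that it can be carried out with a bounded number of equal-area triangles per step.

The phenomenon is not special to the square. Theorem~\ref{thm:polygon} shows that every simple polygon $P$ has, for all large $n$, a triangulation into $n$ triangles with range at most $2^{-2^{cn}}$, where $c=c(P)>0$. This includes polygons with no equal-area dissection at all, such as the transcendental trapezoids of Kasimatis and Stein \cite{KS}.

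Section~\ref{sec:background} fixes the terminology, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:blocks} introduces fronts and blocks and establishes the squaring property. We apply it to the square in Section~\ref{sec:square} and to arbitrary simple polygons in Section~\ref{sec:polygons}. The last three sections are independent of Section~\ref{sec:lower}.

\section{Background}\label{sec:background}

\subsection{Dissections, triangulations, and weights}

\begin{definition}[Dissection, triangulation, node]
A \emph{dissection} of a simple polygon $P$ is a finite family of nondegenerate triangles with union $P$ and pairwise disjoint interiors. It is a \emph{triangulation} if any two triangles that meet do so in a common corner or a common side. The \emph{nodes} are the corners of the triangles and of $P$.
\end{definition}

As in \cite{LRZ}, a triangulation may have nodes in the interior of $P$ and on its sides.

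\begin{definition}[Weight]
The \emph{weight} of a polygon is twice its area. For points $X,Y,Z$ we write
\[
[XYZ]:=\det(Y-X,\,Z-X).
\]
This is the weight of the triangle $XYZ$ if its corners are listed counterclockwise. A \emph{unit triangle} is a triangle of weight~$1$.
\end{definition}

\begin{lemma}\label{lem:refine}
A triangle of integer weight $w$ can be triangulated into $w$ unit triangles so that all new boundary nodes lie on one prescribed side. If $w$ is odd, no new boundary nodes are needed.
\end{lemma}

\begin{proof}
For the first claim, divide the side into $w$ equal parts and join the division points to the opposite corner. For odd $w\ge3$, the point with barycentric coordinates $(1,1,w-2)/w$ splits the triangle into triangles of weights $1$, $1$ and $w-2$, and we use induction.
\end{proof}

\subsection{Monsky's coloring}

Extend the $2$-adic absolute value $|\cdot|_2$ from $\mathbb Q$ to $\mathbb C$, for instance through a field isomorphism between $\mathbb C$ and an algebraic closure of $\mathbb Q_2$. A point $(x,y)\in\mathbb C^2$ is \emph{red}, \emph{green} or \emph{blue} according to whether the first maximal entry of $(|x|_2,|y|_2,1)$ is in the first, second or third position. The colors of integer points do not depend on the extension. The unit square has exactly one red-blue side, from $(1,0)$ to $(0,0)$.

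\begin{lemma}[Monsky \cite{Mon}]\label{lem:color}
If $X,Y,Z\in\mathbb C^2$ have three different colors, then $\bigl|[XYZ]\bigr|_2\ge1$.
\end{lemma}

\begin{proof}
Up to sign, $[XYZ]$ is the determinant of the matrix with rows $(x,y,1)$ for the red, green and blue point, in this order. In each row, the diagonal entry has maximal absolute value, this value is at least $1$, and the entries to its left are strictly smaller. So the diagonal term of the determinant has absolute value at least $1$ and strictly dominates the other five terms.
\end{proof}

\section{Lower bound for the range of areas}\label{sec:lower}

In this section, $P$ is a simple polygon with integer corners, integer area $E$, and an odd number of red-blue sides. These are the hypotheses of \cite[Theorem 5.3]{LRZ}. Implied constants may depend on~$P$. We fix a dissection $D$ of $P$ into an odd number $n$ of triangles.

\subsection{A polynomial system without complex solutions}

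We describe the nodes of $D$ by variables. The corners of $P$ stay fixed. A node in the relative interior of a side $CC'$ of $P$ is written as $C+t(C'-C)$ with one variable $t$. An interior node is given by its two coordinates.

\begin{lemma}\label{lem:variables}
There are at most $2n$ variables, and at most $n$ if $D$ is a triangulation.
\end{lemma}

\begin{proof}
The angles of all triangles add up to $n\pi$. A node with one variable contributes $\pi$ to this sum. A node with two variables contributes $\pi$ if it lies in the relative interior of a side of a triangle, and $2\pi$ otherwise. The first case does not occur in a triangulation.
\end{proof}

We record collinearities by degenerate triangles, as in \cite{AP} and \cite[Section 3.2]{LRZ}. For each side of a triangle of $D$ and each side of $P$, list the nodes on it in order as $X_0,\dots,X_{j+1}$. We call $X_0X_iX_{i+1}$, for $1\le i\le j$, the \emph{auxiliary triples} of this side.

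\begin{definition}[Area system]
The \emph{area system} of $D$ consists of the polynomial $n[XYZ]-2E$ for each counterclockwise triangle $XYZ$ of $D$, and the polynomial $[XYZ]$ for each auxiliary triple $XYZ$. Polynomials that vanish identically are omitted.
\end{definition}

These polynomials have degree at most $2$ and integer coefficients of size $O(n)$. There are $O(n)$ of them, since a node lies in the relative interior of at most one side of a triangle and at most one side of~$P$.

\begin{proposition}\label{prop:nosolution}
The polynomials of the area system have no common complex zero.
\end{proposition}

\begin{proof}
This is Monsky's parity argument. A common zero places the nodes in $\mathbb C^2$ and thereby colors them. Since $|2E/n|_2<1$, Lemma~\ref{lem:color} shows that no triangle and no auxiliary triple has three colors. Put $\chi(X,Y)=1$ if one of $X,Y$ is red and the other blue, and $\chi(X,Y)=0$ otherwise. The values of $\chi$ on the three pairs of any triangle or auxiliary triple then have an even sum. Adding over the auxiliary triples of one side gives
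\begin{equation}\label{eq:chi}
\chi(X_0,X_{j+1})\equiv\sum_{i=0}^{j}\chi(X_i,X_{i+1})\pmod 2 .
\end{equation}
The sum of $\chi$ over all sides of all triangles is even. We expand it by \eqref{eq:chi}. A segment between consecutive nodes appears twice if it is interior to $P$, and once if it lies on the boundary. Applying \eqref{eq:chi} to the sides of $P$, we find that $P$ has an even number of red-blue sides, a contradiction.
\end{proof}

\subsection{Lower bound using an arithmetic Nullstellensatz}

The \emph{height} of an integer polynomial is the logarithm of the largest absolute value of its coefficients.

\begin{theorem}[Krick--Pardo--Sombra {\cite[Theorem 1]{KPS}}]\label{thm:KPS}
Let $f_1,\dots,f_s\in\mathbb Z[x_1,\dots,x_\nu]$ have degree at most $d$, height at most $h$, and no common zero in $\mathbb C^\nu$. Then there are a nonzero integer $g_0$ and polynomials $g_1,\dots,g_s\in\mathbb Z[x_1,\dots,x_\nu]$ with
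\[
g_0=g_1f_1+\dots+g_sf_s,
\]
such that each $g_i$ has degree at most $4\nu d^\nu$ and height at most
\[
4\nu(\nu+1)\,d^\nu\bigl(h+\log s+(\nu+7)\,d\log(\nu+1)\bigr).
\]
\end{theorem}

\begin{theorem}[Lower bound on the range]\label{thm:lower}
Let $P$ be a simple polygon with integer corners, integer area, and an odd number of red-blue sides, and let $n\ge3$ be odd. Every dissection of $P$ into $n$ triangles has range at least $2^{-O(4^nn^3\log n)}$. Every triangulation of $P$ into $n$ triangles has range at least $2^{-O(2^nn^3\log n)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:variables}, after adding unused variables, the area system $f_1,\dots,f_s$ of $D$ has $\nu=2n$ variables, or $\nu=n$ variables in the case of a triangulation. By Proposition~\ref{prop:nosolution}, Theorem~\ref{thm:KPS} applies with $d=2$, $s=O(n)$ and $h=O(\log n)$.

Let $\xi\in\mathbb R^\nu$ be the point that describes $D$ itself, with the unused variables set to $0$. Its coordinates are bounded in terms of $P$. Each $g_i$ has at most $(4\nu2^\nu+1)^\nu$ monomials, degree at most $4\nu 2^\nu$, and height $O(2^\nu\nu^3\log\nu)$. Hence $|g_i(\xi)|\le2^{O(2^\nu\nu^3\log\nu)}$.

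The polynomials of the auxiliary triples vanish at $\xi$. The polynomial of a triangle of area $a$ takes the value $2n(a-E/n)$. Since $E/n$ is the mean area, $|f_i(\xi)|\le2n\range(D)$ for all $i$. Therefore
\[
1\le|g_0|\le s\cdot2n\range(D)\cdot2^{O(2^\nu\nu^3\log\nu)},
\]
which gives both bounds.
\end{proof}

For the unit square, this is the left inequality in \eqref{eq:main}.

\section{Fronts, blocks, and repeated squaring}\label{sec:blocks}

We now work in the strip $\mathbb R\times[0,1]$. Section~\ref{ssec:attach} describes the basic step of the construction. Section~\ref{ssec:squaring} exhibits steps that square an error, and Section~\ref{ssec:chains} iterates them.

\subsection{Attaching a block to a front}\label{ssec:attach}

\begin{definition}[Front, kink, state, offset]
A \emph{front} is a path $UMV$ with $U=(u,0)$, $M=(m,y)$, $V=(v,1)$ and $0<y<1$. Its \emph{kink} is
\[
\kappa:=[UMV]=m-(1-y)u-yv .
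\]
Its \emph{state} is the pair $(\kappa,y)$, and its \emph{offset} is $\sigma:=u-v$.
\end{definition}

The kink is the signed horizontal distance of $M$ from the segment $UV$. A front is a vertical segment exactly when $\kappa=\sigma=0$.

\begin{definition}[Block]
Let $\alpha,\beta\ge0$ and $\gamma,\delta>0$. A \emph{block of type} $(\alpha,\beta;\gamma,\delta)$ between the fronts $UMV$ and $U'M'V'$ is a triangulation of the region between them by the triangles
\[
UU'M,\qquad MV'V,\qquad U'M'M,\qquad MM'V'
\]
with weights $\alpha,\beta,\gamma,\delta$, respectively; see Figure~\ref{fig:block}. If $\alpha=0$, then $U'=U$ and the first triangle is omitted. The same convention applies if $\beta=0$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.4cm,y=2.8cm,line join=round]
\draw[gray] (-0.4,0)--(2.6,0) (-0.4,1)--(2.6,1);
\draw (0,0)--(2,0)--(0.3,0.45)--(1.7,1)--(0.2,1) (0.3,0.45)--(2.1,0.55);
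\draw[very thick] (0,0)--(0.3,0.45)--(0.2,1) (2,0)--(2.1,0.55)--(1.7,1);
\node[below] at (0,0) {$U$}; \node[left] at (0.28,0.47) {$M$}; \node[above] at (0.2,1) {$V$};
\node[below] at (2,0) {$U'$}; \node[right] at (2.1,0.55) {$M'$}; \node[above] at (1.7,1) {$V'$};
\node at (0.7,0.15) {$\alpha$}; \node at (0.7,0.82) {$\beta$};
\node at (1.5,0.33) {$\gamma$}; \node at (1.45,0.68) {$\delta$};
\end{tikzpicture}
\caption{A block of type $(\alpha,\beta;\gamma,\delta)$ between two fronts.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:attach}
Let $UMV$ be a front with state $(\kappa,y)$, let $\alpha,\beta\ge0$ and $\gamma,\delta>0$, and put
\begin{equation}\label{eq:map}
\kappa':=\kappa+\gamma+\delta-\alpha\,\frac{1-y}{y}-\beta\,\frac{y}{1-y},
\qquad
y':=\frac{\gamma-\kappa'y}{\gamma+\delta-\kappa'} .
\end{equation}
If $|\kappa'|<\min\{\gamma,\delta\}$, then a block of type $(\alpha,\beta;\gamma,\delta)$ can be attached to the right of $UMV$. The new front $U'M'V'$ depends continuously on the old one, has state $(\kappa',y')$, and satisfies
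\begin{gather}
u'=u+\frac\alpha y,\qquad v'=v+\frac\beta{1-y},\label{eq:ends}\\
u'+v'+\kappa'=u+v+\kappa+(\alpha+\beta+\gamma+\delta).\label{eq:total}
\end{gather}
\end{lemma}

\begin{proof}
Define $U'$ and $V'$ by \eqref{eq:ends}. Then $[UU'M]=\alpha$ and $[MV'V]=\beta$, and these two triangles fill the region between $UMV$ and $U'MV'$. The formula for the kink gives
\[
[U'MV']=\kappa'-\gamma-\delta<0 .
\]
Now put
\[
M':=\frac{\delta\,U'-\kappa'M+\gamma\,V'}{\gamma+\delta-\kappa'} .
\]
The three coefficients are the barycentric coordinates of $M'$ in the triangle $U'MV'$. Multiplying them by $[U'MV']$, we obtain
\[
[MM'V']=\delta,\qquad[U'M'V']=\kappa',\qquad[U'M'M]=\gamma .
\]
The height of $M'$ is $y'$. It lies in $(0,1)$, because $\gamma-\kappa'y>0$ and $\delta-\kappa'(1-y)>0$.

Since $[U'MV']<0$, the part of the strip to the right of $U'MV'$ is convex. The point $M'$ lies strictly to the right of both lines $U'M$ and $MV'$, as $\gamma,\delta>0$. So, apart from its endpoints, the front $U'M'V'$ lies strictly to the right of $U'MV'$. The triangles $U'M'M$ and $MM'V'$ lie on opposite sides of the line $MM'$, and hence triangulate the quadrilateral between these two paths. Finally, \eqref{eq:total} follows by adding the formulas for $u'$, $v'$ and $\kappa'$.
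\end{proof}

Consecutive blocks meet exactly in their common front, and other pairs of blocks share at most nodes on the boundary of the strip. A sequence of blocks is therefore a triangulation of the region between its first and last front.

By \eqref{eq:map}, the new state depends only on the old state. We write $\Phi_\bX(\kappa,y):=(\kappa',y')$ for a block of type $\bX$. The reflection $y\mapsto1-y$ preserves kinks, negates offsets, and turns the type $\bX=(\alpha,\beta;\gamma,\delta)$ into the \emph{mirrored} type $\overline\bX:=(\beta,\alpha;\delta,\gamma)$.

\subsection{Two blocks that square the error}\label{ssec:squaring}

We use the two reference states
\[
z_*:=(0,\tfrac12),\qquad w_*:=(0,\tfrac23),
\]
and the three types in the following table. The entries follow from \eqref{eq:map} and \eqref{eq:ends}.
\[
\begin{array}{l|c|c|c}
\text{type}&\text{total weight}&\text{action on states}&\text{change of offset at this state}\\\hline
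\bA:=(3,0;2,1)&6&z_*\mapsto w_*&+6\\
\bB:=(0,1;1,1)&3&w_*\mapsto z_*&-3\\
\bC:=(4,0;1,1)&6&w_*\mapsto z_*&+6
\end{array}
\]
Type $\bB$ serves for the square. Type $\bC$ serves for general polygons: like $\bA$, it leaves the node $V$ in place. Throughout, $\|\cdot\|$ is the maximum norm.

\begin{lemma}[Squaring lemma]\label{lem:square}
For $\bX\in\{\bB,\bC\}$ and $w$ near $w_*$,
\[
\|\Phi_\bA(\Phi_\bX(w))-w_*\|=O(\|w-w_*\|^2).
\]
\end{lemma}

\begin{proof}
Write $w=(\kappa,y)$, $\Phi_\bX(w)=(\kappa_1,y_1)$ and $\Phi_\bA(\kappa_1,y_1)=(\kappa_2,y_2)$. Both choices of $\bX$ have $\gamma=\delta=1$, so \eqref{eq:map} gives
\[
y_1=\frac{1-\kappa_1y}{2-\kappa_1},\qquad
\kappa_2=\kappa_1+6-\frac3{y_1},\qquad
y_2=\frac{2-\kappa_2y_1}{3-\kappa_2}.
\]
It follows that
\begin{equation}\label{eq:key}
\kappa_2=\frac{\kappa_1\,(4-6y-\kappa_1y)}{1-\kappa_1y},
\qquad
y_2-\frac23=\frac{\kappa_2\,(2-3y_1)}{3\,(3-\kappa_2)} .
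\end{equation}
The factors $\kappa_1$ and $4-6y-\kappa_1y$ are smooth functions of $w$, and both vanish at $w_*$. Hence $\kappa_2=O(\|w-w_*\|^2)$, and $y_2-\frac23=O(|\kappa_2|)$.
\end{proof}

\begin{example}
Start with the state $(\frac1{10},\frac23)$ and attach $\bB,\bA,\bB,\bA,\dots$. The kinks after the first four blocks of type $\bA$ are approximately
\[
-7.1\times10^{-3},\qquad-1.6\times10^{-5},\qquad-8.7\times10^{-11},\qquad-2.5\times10^{-21}.
\]
\end{example}

Next we check that the blocks can be cut into unit triangles without destroying the triangulation.

\begin{lemma}\label{lem:unit}
Consider a block of type $\bA$ or $\overline\bA$, or a block for which $\alpha,\beta$ are integers and $\gamma,\delta$ are odd integers. It can be refined to a triangulation by $\alpha+\beta+\gamma+\delta$ unit triangles with no new nodes on its two fronts.
\end{lemma}

\begin{proof}
If $\gamma$ and $\delta$ are odd, apply Lemma~\ref{lem:refine} to each triangle, with new boundary nodes only on $UU'$ and $VV'$. For type $\bA$, choose $X$ on $UU'$ with $[UXM]=1$. The triangles $XU'M$ and $U'M'M$ have weight $2$ and share the side $MU'$, which is not part of either front. Joining the midpoint of this side to $X$ and to $M'$ halves both triangles; see Figure~\ref{fig:chain}. The type $\overline\bA$ is symmetric.
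\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.56cm,y=2.6cm,line join=round]
\draw (0,0)--(12,0) (3,1)--(9,1);
\draw (1.5,0.5)--(6,0) (4,0.6667)--(6,1) (6,0.5)--(12,0) (8,0.6667)--(9,1);
\draw (1.5,0.5)--(4,0.6667)--(6,0.5)--(8,0.6667)--(10.5,0.5);
\draw[very thick] (0,0)--(3,1)--(6,0)--(6,1)--(12,0)--(9,1);
\draw[densely dotted] (1.5,0.5)--(2,0)--(3.75,0.25)--(4,0.6667);
\draw[densely dotted] (6,0.5)--(8,0)--(9,0.25)--(8,0.6667);
\node[below] at (3,0) {$\bA$}; \node[above] at (4.5,1) {$\bB$};
\node[below] at (9,0) {$\bA$}; \node[above] at (7.5,1) {$\bB$};
\begin{scope}[shift={(13.5,0)}]
\draw (0,0)--(12,0);
\draw (3,0.5)--(6,0) (3,0.5)--(6,0.6667)--(9,0.5) (6,0.6667)--(12,0);
\draw[very thick] (0,0)--(6,1)--(6,0) (6,1)--(12,0);
\draw[densely dotted] (3,0.5)--(2,0)--(4.5,0.25)--(6,0.6667);
\draw[densely dotted] (7.5,0)--(6,0.6667)--(9,0) (6,0.6667)--(10.5,0);
\node[below] at (3,0) {$\bA$}; \node[below] at (9,0) {$\bC$};
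\end{scope}
\end{tikzpicture}
\caption{The chains $(\bA\bB)^2$ and $\bA\bC$, attached to fronts with state $z_*$. Fronts are thick, and the refinement into unit triangles is dotted.}
\label{fig:chain}
\end{figure}

\subsection{Chains of blocks}\label{ssec:chains}

The \emph{chain} $(\bA\bX)^k$ consists of $2k$ blocks of types $\bA,\bX,\dots,\bA,\bX$, attached from left to right.

\begin{proposition}\label{prop:chain}
There are constants $0<\eta\le\frac12$ and $\Lambda\ge1$ with the following property. Let a front have state $z$ with $\|z-z_*\|\le\eps\le\eta$, let $k\ge1$, and let $\bX\in\{\bB,\bC\}$. Then the chain $(\bA\bX)^k$ can be attached, its last front depends continuously on the first, and:
\begin{enumerate}[label={\rm(\roman*)}]
\item the last state $z'$ satisfies $\|z'-z_*\|\le(\Lambda\eps)^{2^{k-1}}$;
\item for $\bX=\bB$, the change of offset differs from $3k$ by at most $\Lambda\eps$.
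\end{enumerate}
The same holds for the mirrored chain $(\overline\bA\,\overline\bB)^k$, with $-3k$ in place of $3k$.
\end{proposition}

\begin{proof}
Choose $0<r\le\frac12$ and $L\ge1$ such that the following holds within distance $r$ of $z_*$ for type $\bA$, and within distance $r$ of $w_*$ for types $\bB$ and $\bC$: the hypothesis of Lemma~\ref{lem:attach} is satisfied, and both the new state and the change of offset are $L$-Lipschitz functions of the old state. By Lemma~\ref{lem:square}, we may also require
\[
\|\Phi_\bA(\Phi_\bX(w))-w_*\|\le L\|w-w_*\|^2\qquad\text{whenever }\|w-w_*\|\le r .
\]
Put $\eta:=r/L^2$ and $\Lambda:=5L^3$.

Let $w_j$ be the state after the $j$-th block of type $\bA$, and $z_j$ the state after the $j$-th block of type~$\bX$. We have $L\|w_1-w_*\|\le L^2\eps$. As long as $w_j$ is within distance $r$ of $w_*$, we also have $L\|w_{j+1}-w_*\|\le(L\|w_j-w_*\|)^2$. By induction,
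\[
\|z_j-z_*\|\le L\|w_j-w_*\|\le(L^2\eps)^{2^{j-1}}\le r .
\]
Thus every block can be attached, and (i) holds. At the reference states, each pair $\bA\bB$ changes the offset by $6-3=3$. The total deviation from $3k$ is at most
\[
L\Bigl(\eps+2\sum_{j\ge1}(L^2\eps)^{2^{j-1}}\Bigr)\le L(\eps+4L^2\eps)\le\Lambda\eps ,
\]
where we used $L^2\eps\le\frac12$. This proves (ii). The last claim follows by reflection, which fixes $z_*$.
\end{proof}

\section{Upper bound for the area range of triangulations of the square}\label{sec:square}

To obtain a rectangle, we need a last front with zero kink and zero offset. Chains make the kink tiny, but they do not correct the offset. We therefore begin with a block that converts a small displacement of one node into a large change of offset and only a small kink.

\begin{theorem}[Doubly exponential upper bound]\label{thm:square}
There is a constant $n_0$ such that, for every $n\ge n_0$, the unit square has a triangulation $D_n$ into $n$ triangles with
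\[
\range(D_n)\le2^{-2^{(n-n_0)/9}} .
\]
All but at most two of the triangles have the same area.
\end{theorem}

\begin{proof}
\emph{Parameters.} With $\eta$ and $\Lambda$ from Proposition~\ref{prop:chain}, put $\eps:=\eta/(2\Lambda^2)$, and fix an odd integer $q_0\ge17/\eps$. The nine odd numbers $q_0,q_0+2,\dots,q_0+16$ represent all residues modulo $9$, so one of them, $q$, satisfies $4q\equiv n\pmod9$. Put $n_0:=4(q_0+16)+18$. For $n\ge n_0$ we can write
\[
n=4q+9(k+l),\qquad k,l\ge1,\qquad k-l\in\{0,1\},
\]
and then $k+l-2\ge(n-n_0)/9$.

\emph{The first block.} For $|t|\le1/q$, start with the vertical front through $(0,0)$, $(0,\frac12+t)$ and $(0,1)$, and attach a block of type $(q,q;q,q)$. By \eqref{eq:map} and \eqref{eq:ends}, the new front has
\[
\kappa_1=-\frac{16qt^2}{1-4t^2},\qquad
y_1-\frac12=-\frac{\kappa_1t}{2q-\kappa_1},\qquad
\sigma_1=-\frac{8qt}{1-4t^2}.
\]
Since $q\ge9$, we get $|\kappa_1|\le17/q\le\eps$. So Lemma~\ref{lem:attach} applies, and the new state is within $\eps$ of~$z_*$. Moreover, $\sigma_1>8$ for $t=-1/q$, and $\sigma_1<-8$ for $t=1/q$.

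\emph{The chains.} Attach $(\bA\bB)^k$. By Proposition~\ref{prop:chain}, the resulting state is within
\[
\eps':=(\Lambda\eps)^{2^{k-1}}\le\Lambda\eps\le\eta
\]
of $z_*$. Hence we can go on to attach $(\overline\bA\,\overline\bB)^l$. The kink $\kappa(t)$ of the last front satisfies
\begin{equation}\label{eq:finalkink}
|\kappa(t)|\le(\Lambda\eps')^{2^{l-1}}\le(\Lambda^2\eps)^{2^{k+l-2}}\le2^{-2^{k+l-2}}
\end{equation}
for all $|t|\le1/q$. Its offset $\sigma(t)$ is continuous in $t$, and
\[
|\sigma(t)-\sigma_1-3(k-l)|\le\Lambda\eps+\Lambda\eps'\le1 .
\]
Thus $\sigma(-1/q)>0>\sigma(1/q)$. We fix a value of $t$ with $\sigma(t)=0$, and write $\kappa:=\kappa(t)$.

\emph{Closing the rectangle.} The last block has type $\overline\bB=(1,0;1,1)$. Let $y$ be the height of the middle node of its left front. We replace this block by one of type
\[
\bigl(1,\,0;\ 1-\kappa y,\ 1-\kappa(1-y)\bigr).
\]
The last two entries are positive, because $|\kappa|\le\frac12$. By \eqref{eq:map} and \eqref{eq:ends}, the new last front has kink $0$ and the same endpoints as before. It is therefore vertical, and the blocks fill a rectangle. The weight of this rectangle is $4q+9(k+l)-\kappa=n-\kappa$.

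Refine all other blocks by Lemma~\ref{lem:unit}. This gives a triangulation into $n$ triangles, of which $n-2$ have weight $1$, while two have weights between $1$ and $1-\kappa$. Scaling horizontally to the unit square turns a triangle of weight $w$ into one of area $w/(n-\kappa)$. The range is thus at most $|\kappa|$, and \eqref{eq:finalkink} completes the proof.
\end{proof}

This proves the right inequality in \eqref{eq:main}. Together with Theorem~\ref{thm:lower}, it gives for odd $n$
\[
\frac n9-O(1)\le\log_2\log_2\frac1{\Delta_T(n)}\le n+O(\log n).
\]
The same holds for $\Delta(n)$, with $2n$ in place of $n$ on the right.

\section{Triangulations of arbitrary simple polygons}\label{sec:polygons}

A general polygon has no parallel sides, so here we use the chain $(\bA\bC)^k$, which needs only one line and a point outside it. It triangulates quadrilaterals that are close to triangles (Section~\ref{ssec:quad}). Placed along the boundary of a polygon, such quadrilaterals give us enough freedom to round all other areas (Sections~\ref{ssec:cells} and~\ref{ssec:polygon}). Throughout this section, $y_0:=1/\sqrt2$.

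\subsection{Quadrilaterals that are almost triangles}\label{ssec:quad}

\begin{proposition}\label{prop:quad}
For every $H>0$ there are $\tau>0$ and $N_0$ with the following property. Let $UMV$ be a front with state $(\kappa,y)$, where $|\kappa|\le H$ and $|y-y_0|\le\tau$. Let $N\ge N_0$ be an integer, and put $W:=(u+N+\kappa,0)$, so that the quadrilateral $UWVM$ has weight $N$. Then this quadrilateral has a triangulation into $N$ triangles whose weights differ from $1$ by at most
\[
2^{-2^{(N-N_0)/12}},
\]
and all new boundary nodes lie on the side $UW$.
\end{proposition}

\begin{proof}
Put $\eps:=\eta/(2\Lambda)\le\frac14$. We first bring the state within $\eps$ of $z_*$.

The number $\rho:=(1-y_0)/y_0=\sqrt2-1$ is irrational. Hence the multiples $\alpha\rho$, for integers $\alpha>(H+1)/\rho$, are dense modulo $4$. Finitely many of them, say those with $\alpha\le\alpha_0$, already come within $\eps/2$ of every residue. So for each $|\kappa|\le H$ there are such an $\alpha\le\alpha_0$ and an odd integer $\gamma$ with
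\[
|\kappa+2\gamma-\alpha\rho|\le\eps/2 .
\]
Here $\gamma$ is positive, because $\alpha\rho>H+1$, and it is bounded in terms of $H$. Choose $\tau$ so small that $\alpha_0\,|(1-y)/y-\rho|\le\eps/2$ whenever $|y-y_0|\le\tau$. For the type $(\alpha,0;\gamma,\gamma)$, formula \eqref{eq:map} then gives
\[
|\kappa'|\le\eps,\qquad
\Bigl|y'-\frac12\Bigr|=\frac{|\kappa'|\,|\frac12-y|}{2\gamma-\kappa'}\le\eps .
\]
We attach this block.

Write $N=\alpha+2\gamma+12k+r$ with $3\le r\le14$. Since $\alpha+2\gamma$ is bounded, we can choose $N_0$ so that $k\ge2+(N-N_0)/12$. Attach the chain $(\bA\bC)^k$. None of the blocks moves $V$, so the last front has the form $U_1M_1V$, with $U_1=(u_1,0)$. By Proposition~\ref{prop:chain}, its state $(\kappa_1,y_1)$ is within $4^{-2^{k-1}}=2^{-2^k}$ of $z_*$. Lemma~\ref{lem:unit} refines the blocks into $N-r$ unit triangles.

By \eqref{eq:total}, we have $u_1+\kappa_1=u+\kappa+N-r$, that is, $W=(u_1+r+\kappa_1,0)$. Put $X:=(u_1+2,0)$. Then
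\[
[U_1XM_1]=2y_1,\qquad[M_1XV]=2(1-y_1)-\kappa_1,\qquad[XWV]=r-2+\kappa_1 .
\]
These numbers are positive, so the three triangles fill the region between the last front and the segment $WV$. Cut $XWV$ into $r-2$ triangles of equal weight by segments from $V$. The weights of the last $r$ triangles then differ from $1$ by at most $3\cdot2^{-2^k}\le2^{-2^{k-1}}$, as required.
\end{proof}

\subsection{A subdivision with freely adjustable areas}\label{ssec:cells}

Let $P$ be a simple polygon of area $E$, with corners $U_1,\dots,U_K$ in cyclic order. Indices are taken modulo $K$. Moving all sides inward by the same sufficiently small distance gives a simple polygon $P'$ with corners $V_1,\dots,V_K$. The region between the two boundaries consists of the trapezoids $U_iU_{i+1}V_{i+1}V_i$. Put
\[
W_i:=\tfrac12(U_i+U_{i+1}),\qquad
M_i:=(1-y_0)U_i+y_0V_i,\qquad
M_i':=(1-y_0)U_{i+1}+y_0V_i .
\]

\begin{definition}[Cells]
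The \emph{cells} of $P$ are the $K-2$ triangles of a fixed triangulation of $P'$ by diagonals, together with the following five polygons for each $i$ (Figure~\ref{fig:cells}):
\begin{gather*}
Q_i:=U_iW_iV_iM_i,\qquad Q_i':=U_{i+1}W_iV_iM_i',\\
T_i:=U_{i+1}M_{i+1}M_i',\qquad T_i':=M_i'M_{i+1}V_{i+1},\qquad T_i'':=M_i'V_{i+1}V_i .
\end{gather*}
We regard $Q_i$ and $Q_i'$ as quadrilaterals with a straight angle at $M_i$ and $M_i'$, respectively.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=1.25cm,line join=round]
\fill[gray!20] (0,0)--(8,0)--(1.5,2.4)--cycle;
\draw[very thick] (0,0)--(8,0);
\draw (0,0)--(1.5,2.4)--(7.4,2.4)--(8,0)--(1.5,2.4)--(4,0);
\draw (7.576,1.697)--(3.404,1.697)--(7.4,2.4);
\foreach \p in {(0,0),(4,0),(8,0),(1.5,2.4),(7.4,2.4),(1.061,1.697),(3.404,1.697),(7.576,1.697)}
  \fill \p circle (1.6pt);
\node[below] at (0,0) {$U_i$}; \node[below] at (4,0) {$W_i$}; \node[below] at (8,0) {$U_{i+1}$};
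\node[above] at (1.5,2.4) {$V_i$}; \node[above] at (7.4,2.4) {$V_{i+1}$};
\node[left] at (1.061,1.697) {$M_i$}; \node[right] at (7.576,1.697) {$M_{i+1}$};
\node[below] at (3.3,1.67) {$M_i'$};
\node at (1.8,0.8) {$Q_i$}; \node at (4.8,0.55) {$Q_i'$};
\node at (6.6,1.15) {$T_i$}; \node at (6.8,1.97) {$T_i'$}; \node at (3.7,2.1) {$T_i''$};
\node at (4.4,2.75) {$P'$};
\end{tikzpicture}
\caption{The five cells along one side of $P$. The two quadrilaterals are shaded.}
\label{fig:cells}
\end{figure}

We allow each $W_i$ to move along its side of $P$, and the nodes $V_i$, $M_i$, $M_i'$ to move in the plane. Adding the segments $W_iM_i$ and $W_iM_i'$ to the cells gives a triangulation of $P$, and this remains a triangulation under small motions. So the cells continue to subdivide $P$.

\begin{lemma}\label{lem:submersion}
At the initial position, the map from the positions of the movable nodes to the vector of cell areas is a submersion into the affine hyperplane of vectors with sum $E$.
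\end{lemma}

\begin{proof}
Suppose that $\sum_Z\lambda(Z)\area(Z)$, summed over all cells, has derivative zero at the initial position. We must show that the coefficients $\lambda(Z)$ are all equal. In each of the following motions, the total area is preserved, and the transfer of area takes place at a nonzero rate.
\begin{itemize}
\item Moving $W_i$ transfers area between $Q_i$ and $Q_i'$. Hence $\lambda(Q_i)=\lambda(Q_i')$.
\item Moving $M_{i+1}$ along $U_{i+1}V_{i+1}$ transfers area between $T_i$ and $T_i'$. Hence $\lambda(T_i)=\lambda(T_i')$.
\item Moving $M_i'$ along $U_{i+1}V_i$ transfers area between $T_i\cup T_i'$ and $T_i''$. Hence $\lambda(T_i'')=\lambda(T_i)$.
\item Moving $M_i'$ across $U_{i+1}V_i$ transfers area between $T_i\cup T_i'\cup T_i''$ and $Q_i'$. Hence $\lambda(Q_i')=\lambda(T_i)$.
\item Moving $M_{i+1}$ across $U_{i+1}V_{i+1}$ transfers area between $T_i\cup T_i'$ and $Q_{i+1}$. Hence $\lambda(Q_{i+1})=\lambda(T_i)$.
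\end{itemize}
So $\lambda$ is constant on the cells outside $P'$. After subtracting this constant, we may assume that it vanishes there. The triangulation of $P'$ has an ear, that is, a triangle $Z$ with a corner that belongs to no other triangle of $P'$. Moving this corner shows that $\lambda(Z)=0$. Removing $Z$ and repeating the argument, we find that $\lambda$ vanishes on all cells.
\end{proof}

\subsection{Upper bound for all simple polygons}\label{ssec:polygon}

\begin{theorem}\label{thm:polygon}
For every simple polygon $P$ there is a constant $c>0$ such that, for all sufficiently large $n$, the polygon $P$ has a triangulation into $n$ triangles with range at most $2^{-2^{cn}}$.
\end{theorem}

\begin{proof}
All constants in this proof may depend on $P$. For each cell $Z$, round $n\area(Z)/E$ to an integer $N_Z$, with error $O(1)$, so that $\sum_ZN_Z=n$ and $N_Z$ is odd for every triangular cell. This is possible because one quadrilateral can take up the total rounding error. For large $n$, we have $N_Z\ge c'n$ for all $Z$, with a constant $c'>0$. By Lemma~\ref{lem:submersion} and the implicit function theorem, we can move the nodes by $O(1/n)$ so that
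\[
\area(Z)=N_Z\,E/n\qquad\text{for every cell }Z .
\]
After scaling, Lemma~\ref{lem:refine} cuts each triangular cell into $N_Z$ triangles of area $E/n$, without new nodes on its sides.

Now let $Z=UWVM$ be one of the quadrilaterals, with its corners listed as in the definition of the cells. Apply the affine map that multiplies areas by $n/(2E)$ and sends $U$ to the origin, $V$ to $(0,1)$, and $W$ to the positive $x$-axis. The image of $Z$ has weight $N_Z$. The height of the image of $M$ is the barycentric coordinate of $M$ at $V$ in the triangle $UWV$, which is $y_0+O(1/n)$. The nodes $U,M,V$ were collinear before the motion, so they now span area $O(1/n)$. Their images therefore form a front with kink $O(1)$.

For large $n$, Proposition~\ref{prop:quad} applies with a value of $H$ independent of $n$. It triangulates $Z$ into $N_Z$ triangles whose areas differ from $E/n$ by at most
\[
\frac En\cdot2^{-2^{(c'n-N_0)/12}} .
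\]
The only new nodes on the boundary of $Z$ lie on $UW$, which is part of the boundary of $P$. Hence the triangulations of the cells fit together to form a triangulation of $P$ into $n$ triangles. The theorem follows for any $c<c'/12$.
\end{proof}

For odd $n$ and the polygons of Theorem~\ref{thm:lower}, the smallest range is therefore $2^{-2^{\Theta(n)}}$, both for dissections and for triangulations. For the square, it remains open whether $\frac1n\log_2\log_2(1/\Delta(n))$ converges as $n\to\infty$ through the odd integers. By \eqref{eq:main}, all its limit points lie between $\frac19$ and~$2$.

\begin{thebibliography}{LRZ20}

\bibitem[AP14]{AP}
A.~Abrams and J.~Pommersheim, \emph{Spaces of polygonal triangulations and Monsky polynomials}, Discrete Comput. Geom. \textbf{51} (2014), 132--160.

\bibitem[GPS90]{GPS}
J.~E. Goodman, R.~Pollack, and B.~Sturmfels, \emph{The intrinsic spread of a configuration in $\mathbb R^d$}, J. Amer. Math. Soc. \textbf{3} (1990), 639--651.

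\bibitem[KS90]{KS}
E.~A. Kasimatis and S.~K. Stein, \emph{Equidissections of polygons}, Discrete Math. \textbf{85} (1990), 281--294.

\bibitem[Kra26]{Kra}
D.~Krachun, \emph{A proof of Stein's equidissection conjecture}, preprint, 2026, arXiv:2611.20240.

\bibitem[KPS01]{KPS}
T.~Krick, L.~M. Pardo, and M.~Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598, arXiv:math/9911094.

\bibitem[LRZ20]{LRZ}
J.-P. Labb\'e, G.~Rote, and G.~M. Ziegler, \emph{Area difference bounds for dissections of a square into an odd number of triangles}, Exp. Math. \textbf{29} (2020), 253--275, arXiv:1708.02891.

\bibitem[Man03]{Man}
K.~Mansow, \emph{Ungerade Triangulierungen eines Quadrats von kleiner Diskrepanz}, Diploma thesis, Technische Universit\"at Berlin, 2003.

\bibitem[Mon70]{Mon}
P.~Monsky, \emph{On dividing a square into triangles}, Amer. Math. Monthly \textbf{77} (1970), 161--164.

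\bibitem[RT67]{RT}
F.~Richman and J.~Thomas, problem proposal, Amer. Math. Monthly \textbf{74} (1967), 329.

\bibitem[Sch11]{Sch}
B.~Schulze, \emph{On the area discrepancy of triangulations of squares and trapezoids}, Electron. J. Combin. \textbf{18} (2011), no.~1, Paper 137.

\bibitem[Tho68]{Tho}
J.~Thomas, \emph{A dissection problem}, Math. Mag. \textbf{41} (1968), 187--190.

\bibitem[Zie06]{Zie}
G.~M. Ziegler, contribution to \emph{Open problems in discrete differential geometry}, Oberwolfach Rep. \textbf{3} (2006).

\end{thebibliography}

\end{document}
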